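\documentclass[11pt,oneside]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\cW{\mathcal{W}}
\def\g{\mathfrak{g}}
\def\ba{\mathbf{a}}
\def\a{\alpha}
\def\e{\epsilon}
\def\G{\Gamma}
\def\vp{\varphi}
\def\ox{\otimes}
\def\inv{^{-1}}
\def\Re{\mathrm{Re}\,}
\def\Im{\mathrm{Im}\,}

\begin{document}

\title{The sharp classical limit of intertwiners for the quantum plane and for quantum Borel subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ip showed that the kernel of the intertwiner $\cH\ox\cH\simeq\cM\ox\cH$ of the quantum plane tends to the corresponding kernel of the $ax+b$ group when $q\to1$ radially inside the unit disk. We prove that the unitary operators themselves converge strongly when $q=e^{\pi ib^2}\to1$ along the unit circle. We extend this to the Borel subalgebra of $U_q(\g)$ for every simple $\g$, where the limit is given by the product in Lusztig's totally nonnegative semigroup. From the Sobolev space $H^s$ to $L^2$ the error has exact order $b^{\min(s,2)}$, and no other choice of unitary intertwiners does better. For complex $b$ we determine exactly the sequences along which the kernels of the quantum plane converge to the classical kernel.
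\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The $ax+b$ group has an irreducible unitary representation $R_+$ on functions of a positive variable $y$. Its tensor square is a multiple of $R_+$, and the intertwiner $U_0$ is the change of variables
\begin{equation}\label{change}
(y_1,y_2)\longmapsto (y_1/y_2,\;y_1+y_2).
\end{equation}
After a Mellin transform, $U_0$ has a kernel $k_0$ given by Euler's beta function.

The quantum plane $\cB_q$, with $q=e^{\pi ib^2}$ and $b>0$, has positive generators $X,Y$ with
\begin{equation}
XY=q^2YX,\qquad \Delta X=X\ox X,\qquad \Delta Y=Y\ox X+1\ox Y.
\end{equation}
Frenkel and Kim \cite{FK} decomposed the tensor square of its canonical representation $\cH=L^2(\R)$ as $\cM\ox\cH$, where $\cM$ is a trivial module. Ip \cite[Theorems 5.1, 5.2]{Ip} normalized and rescaled their intertwiner to an operator $U_b$ whose kernel $k_b$ is a beta function built from the quantum dilogarithm $G_b$. His main theorem is that $k_b\to k_0$ as $b^2\to i0^+$. The passage from kernels to operators is formal there, and the limit is taken through $|q|<1$, where the unitary representation is no longer present.

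For the special functions, more is known. Ruijsenaars \cite[Propositions III.6, III.7]{Ru} obtained the pointwise limits for real $b$, and uniform bounds show that the hyperbolic beta integral tends to Euler's; see \cite[Section 2.2]{BSS}. The quantum theory has also been extended to higher rank. Ip \cite{Ip2,Ip4} decomposed tensor products of positive representations of the Borel subalgebra $U_q(\mathfrak b)$, in the second paper by the cluster mutations of Fock and Goncharov \cite{FG2}. Locally compact quantum groups integrating $U_q(\mathfrak b)$ were constructed in type $A$ in \cite{DSSV}, and in all classical types by De Commer, Janssens and Malfait \cite{DJM}. The latter authors raise the analytic classical limit as a question outside their scope, and refer to Ip's work for rank one.

In this paper we take the classical limit of the tensor product decomposition as a limit of operators, at $|q|=1$ and in every type. Each word $\ba$ in the simple roots of a simple Lie algebra $\g$ gives a representation $\cH_\ba$ of $U_q(\mathfrak b)$, and concatenation of words corresponds to the tensor product. If $\ba$ is not reduced, there are unitary intertwiners $U_b:\cH_\ba\to\cM\ox\cH_{\ba'}$ with $\ba'$ reduced. For $\g=\mathfrak{sl}_2$ and a word of length two, these are the operators of \cite{Ip}. Our main results (Theorems \ref{main} and \ref{optimal}) state that, as $b\to0^+$,
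\begin{equation}\label{intro1}
U_b^{\pm1}\longrightarrow U_0^{\pm1}\ \text{ strongly},\qquad
\|U_b-U_0\|_{H^s\to L^2}\asymp b^{\min(s,2)}\quad\text{for every } s\ge0 .
\end{equation}
Here $U_0$ is a change of variables which generalizes \eqref{change}, with the sum $y_1+y_2$ replaced by the product of totally nonnegative unipotent elements \cite{Lu2}. The lower bound holds for \emph{every} family of unitary intertwiners and every candidate limit. Thus no renormalization on $\cM$ improves the rate, and convergence in operator norm is impossible. For the quantum plane we also show that no nonzero vector converges faster than $b^2$ (Theorem \ref{saturation}).

For non-real $b$ we treat only the kernels, as in \cite{Ip}, but we find the whole range of validity. If $b\to0$ with $\Re b>0$, Theorem \ref{complex} states that
\begin{equation}
k_b\to k_0\ \text{ locally uniformly}\quad\Longleftrightarrow\quad \mathrm{dist}\big(b^{-2},(-\infty,0]\big)\to\infty .
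\end{equation}
This contains Ip's limit $b^2\to i0^+$. It also shows that some tangential approaches to $q=1$ inside the unit disk must be excluded.

The upper bound in \eqref{intro1} comes from a factorization of $U_b$ in which quantum dilogarithms occur only in ratios, so that their divergent phases cancel. The lower bound has a different source: a faster limit would have to preserve certain sums of squares of the coordinates, which the Cauchy--Schwarz inequality forbids. We do not consider the limit of the Haar weights or of the full quantum group.

Section \ref{sec:classical} fixes the classical notation. Section \ref{sec:special} contains the estimates for the quantum dilogarithm. In Section \ref{sec:intertwiner} we construct the intertwiners in factorized form, and in Section \ref{sec:limit} we prove the main results.

\section{Classical Intertwiners}\label{sec:classical}

\subsection{The $ax+b$ group}

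On $L^2(\R^n)$ we use coordinates $u_k$ and put $y_k=e^{u_k}$, $D_k=i\,\partial/\partial u_k$. The Mellin transform in $y$ is
$$\hat f(t)=(2\pi)^{-n/2}\int e^{it\cdot u}f(u)\,du,$$
and it turns $D_k$ into $t_k$. We write $H^s$ for the Sobolev space in the variables $u$, and $\|A\|_{(s)}$ for the norm of $A:H^s\to L^2$. Let $\cW$ be the span of the functions $P(u)\exp(\sum_k(-A_ku_k^2+B_ku_k))$, with $P$ a polynomial, $A_k>0$ and $B_k\in\C$.

The representation $R_+$ acts by $f(y)\mapsto e^{-icy}f(ay)$. Put
$$\ell(z)=\log(1+e^{-z}),\qquad (Lf)(\mu,v)=f(v,v-\mu).$$
In the coordinates $\mu=u_1-u_2$ and $v=\log(y_1+y_2)=u_1+\ell(\mu)$, the intertwiner \eqref{change} is
\begin{equation}\label{U0}
U_0=e^{i\ell(\mu)D_v}L .
\end{equation}
By \cite[Proposition 2.8]{Ip}, its Mellin kernel is $k_0$ times the delta function of $t-t_1-t_2$, where
\begin{equation}
k_0(\lambda,t_1,t_2)=\frac1{2\pi}\frac{\G(i\lambda-it_1)\G(-i\lambda-it_2)}{\G(-it)},\qquad t=t_1+t_2 .
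\end{equation}

\subsection{Higher rank}

Let $\g$ be a split simple Lie algebra, normalized so that $d_\a=(\a,\a)/2$ equals $1$ for short roots. Let $N$ be the unipotent group generated by the Chevalley generators $e_\a$. A \emph{word} is a sequence $\ba=(\a_1,\dots,\a_n)$ of simple roots. We put
$$g_\ba(y)=\exp(y_1e_{\a_1})\cdots\exp(y_ne_{\a_n})\in N,\qquad \chi_\a=\sum_{k:\,\a_k=\a}y_k .$$
Take one copy of the $ax+b$ group for each simple root $\a$, and let it act by $R_+$ in each variable $y_k$ with $\a_k=\a$. This defines a representation $R_\ba$ of the product of these groups on $L^2(\R^n)$. It is generated by the $\chi_\a$ and the operators $h_\a=\frac12\sum_l(\a,\a_l)D_l$.

A \emph{move} is either a contraction $(\a,\a)\to(\a)$ or a braid move $(\a,\beta,\a,\dots)\to(\beta,\a,\beta,\dots)$ of length $2$, $3$, $4$ or $6$, applied to consecutive letters. By Tits' theorem \cite[Theorem 3.3.1]{BB}, moves bring any word to a reduced word, and they connect any two reduced words of the same Weyl group element. If $\ba$ is a reduced word of the longest element, then $g_\ba$ is Lusztig's parametrization of the totally positive semigroup $N_{>0}$ \cite{Lu2}.

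\begin{Lem}\label{weak}
Let $V$ be bounded on $L^2(\R^n)$, and let $\psi,\psi'$ be real polynomials in $y$. If $\langle V\psi f,g\rangle=\langle Vf,\psi'g\rangle$ for all $f,g\in\cW$, then $V(\psi f)=\psi'\,Vf$ almost everywhere for all $f\in\cW$.
\end{Lem}
\begin{proof}
Taking $g=e^{-|u|^2+it\cdot u}$, we see that the integrable function $(V(\psi f)-\psi'Vf)e^{-|u|^2}$ has zero Fourier transform.
\end{proof}

\section{$q$-Special Functions}\label{sec:special}

\subsection{Definitions}

Throughout, $\hbar=2\pi b^2$, $q=e^{i\hbar/2}$ and $Q=b+b\inv$. We use the conventions of \cite[Section 3]{Ip}:
$$\log\G_b(x)=\partial_s\big|_{s=0}\sum_{m,n\ge0}(x+nb+mb\inv)^{-s},\qquad S_b(x)=\frac{\G_b(x)}{\G_b(Q-x)},$$
and $G_b(x)=e^{\frac{\pi i}2x(x-Q)}S_b(x)$. These functions continue analytically to $\Re b>0$. The poles of $G_b$ are the points $-nb-mb\inv$, and its zeros are $Q+nb+mb\inv$, with $m,n\ge0$. We have
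$$G_b(x+b)=(1-e^{2\pi ibx})G_b(x),\qquad G_b(x)G_b(Q-x)=e^{\pi ix(x-Q)},\qquad \lim_{x\to0}xG_b(x)=\frac1{2\pi}.$$

For $b>0$ put $\vp_b(z)=\zeta_bG_b(\frac Q2+\frac{iz}{2\pi b})$, where $\zeta_b=e^{\frac{\pi i}4+\frac{\pi i}{12}(b^2+b^{-2})}$. Then
\begin{equation}\label{feq}
\vp_b(z-i\hbar)=(1+qe^{-z})\vp_b(z).
\end{equation}
We need two known integrals. The first is Woronowicz's formula (\cite{Wo}; see \cite[Section 6.2]{Ip} for the normalization):
\begin{equation}\label{woro}
\vp_b(z)=\exp\left(\frac1{2\pi i}\int_0^\infty\log(1+a^{-1/b^2})\frac{da}{a+e^z}\right),\qquad |\Im z|<\pi .
\end{equation}
In particular $|\vp_b|=1$ on $\R$. The second is the tau-beta theorem \cite[Lemma 15]{PT}. Together with the reflection formula it gives the absolutely convergent integral
\begin{equation}\label{tau}
\frac1{2\pi}\int_\R\frac{\vp_b(\mu+\hbar t)}{\vp_b(\mu)}e^{ik\mu}d\mu
=b\,e^{\pi ib^2((t-k)^2-t^2)}\frac{G_b(ibk-ibt)G_b(-ibk)}{G_b(-ibt)}
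\end{equation}
for $0<\Im k<\Im t<\pi/\hbar$.

\subsection{Limits of the quantum dilogarithm}

For real $b$ we use a convolution form of \eqref{woro}; compare \cite{GK}.

\begin{Lem}\label{conv}
For $b>0$ and $|\Im z|<\pi$,
\begin{equation}\label{logder}
\frac{\vp_b'(z)}{\vp_b(z)}=\frac i\hbar\,\ell_b(z),\qquad \ell_b(z)=\int_\R\frac{\ell(z-b^2s)}{4\cosh^2(s/2)}\,ds .
\end{equation}
On the real line, $0\le\ell_b-\ell\le\hbar^2/96$. On each strip $|\Im z|\le\theta<\pi$, the functions $\vp_b^{\pm1}$ grow at most exponentially.
\end{Lem}
\begin{proof}
The substitution $a=e^{b^2s}$ gives $\log\vp_b(z)=\frac{ib^2}{2\pi}\int\ell(s)\ell'(z-b^2s)ds$. Differentiate in $z$ and integrate by parts twice. Since $\ell''(s)=1/(4\cosh^2(s/2))$, we obtain \eqref{logder}.

The function $\ell''$ is a probability density with mean $0$ and variance $\pi^2/3$, and $0<\ell''\le\frac14$. Taylor's formula therefore gives $0\le\ell_b-\ell\le\pi^2b^4/24=\hbar^2/96$. On the strip we have $|\ell_b(z)|\le|\Re z|+C$, and the last claim follows by integrating \eqref{logder} vertically from $\R$.
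\end{proof}

For complex $b$ we use a product of the type introduced by Shintani \cite{Sh}. Put
$$\varrho(z,x)=z^{1-2x}\frac{\G(z+x)}{\G(z+1-x)},\qquad \delta(z)=\mathrm{dist}\big(z,(-\infty,0]\big).$$

\begin{Lem}\label{product}
For $\Re b>0$,
\begin{equation}\label{prod}
S_b(bx)=\frac{(2\pi b^2)^x}{2\pi b}\,\G(x)\prod_{m\ge1}\varrho(mb^{-2},x).
\end{equation}
As $\delta(b^{-2})\to\infty$, the infinite product is $1+O(\delta(b^{-2})^{-2})$, uniformly for bounded $x$.
\end{Lem}
\begin{proof}
For bounded $x$ and large $|z|$,
$$\frac{\varrho(z+1,x)}{\varrho(z,x)}=(1+z\inv)^{1-2x}\frac{z+x}{z+1-x}=1+O(|z|^{-3}),$$
because the terms of orders $z\inv$ and $z^{-2}$ cancel in the logarithm. By Stirling's formula $\varrho(z+n,x)\to1$ as $n\to\infty$. Hence, for large $\delta(z)$,
$$\log\varrho(z,x)=O\Big(\sum_{n\ge0}|z+n|^{-3}\Big)=O(\delta(z)^{-2}).$$
Since $\delta(mz)=m\delta(z)$, the product converges locally uniformly in $(b,x)$ and satisfies the estimate.

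By analyticity it suffices to prove \eqref{prod} for $b>0$. Both sides are positive for $0<x<1$, and both have third logarithmic derivative
$$-2\sum_{m,n\ge0}\Big((x+n+mb^{-2})^{-3}+(1-x+n+(m+1)b^{-2})^{-3}\Big).$$
So their ratio is the exponential of a real polynomial. Both sides are multiplied by $2\sin(\pi b^2x)$ under $x\mapsto x+1$, the right side by Euler's product for the sine. The ratio is therefore constant, and the residues at $x=0$ show that it is $1$.
\end{proof}

\section{$q$-Intertwiners}\label{sec:intertwiner}

In this section $b>0$. The intertwiners will be products of the following operators. The ratios in (iii) are of the kind used by Fock and Goncharov \cite{FG2} to represent mutations.

\begin{Def}\label{adm}
A family $A_b$ of unitary operators on $L^2(\R^n)$ is \emph{admissible} if it is a finite product of factors of the following types, with data independent of $b$:
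\begin{enumerate}
\item[(i)] a linear change of variables of determinant $\pm1$;
\item[(ii)] $e^{i\hbar F(D)}$, where $F$ is a real quadratic form;
\item[(iii)] $\vp_{b\sqrt d}(a\cdot u+\hbar c\cdot D)\big/\vp_{b\sqrt d}(a\cdot u+\hbar c'\cdot D)$, where $d>0$ and $a,c,c'\in\R^n$ satisfy $a\cdot c=a\cdot c'=0$.
\end{enumerate}
\end{Def}
In (iii) the operators $a\cdot u$, $c\cdot D$ and $c'\cdot D$ commute. The inverse of an admissible family is admissible.

\subsection{Conjugation by the quantum dilogarithm}

A \emph{linear form} is a self-adjoint operator $w=a\cdot u+\hbar c\cdot D$ with $a,c\in\R^n$. Define $\omega$ by $[w,w']=i\hbar\,\omega(w,w')$. Let $\cD\supset\cW$ be the space of those $f$ for which $w\mapsto e^{iw}f$ extends to an entire function of $(a,c)$. It is stable under the \emph{monomials} $e^w$, and $e^we^{w'}=q^{\omega(w,w')}e^{w+w'}$ on it.

A \emph{polynomial} is a finite linear combination of monomials, regarded as the closure of its restriction to $\cD$. Its domain contains the intersection of the domains of its monomials. Indeed, if $\gamma_\varepsilon$ is a Gaussian approximate identity, then $f_\varepsilon=\int\gamma_\varepsilon(w')e^{iw'}f\,dw'$ lies in $\cD$, and for $f$ in the domain of $e^w$,
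$$e^wf_\varepsilon=\int\gamma_\varepsilon(w')e^{-\hbar\omega(w,w')}e^{iw'}e^wf\,dw'\longrightarrow e^wf .$$
Factors of types (i) and (ii) preserve $\cD$ and conjugate linear forms to linear forms. In particular $e^{i\hbar F(D)}u_ke^{-i\hbar F(D)}=u_k-\hbar\,\partial_kF(D)$.

Fix a linear form $z$ and $d>0$, and put $\kappa(w)=\omega(w,z)/d$. For $|\kappa(w)|=0,1,2$ respectively, define
$$S(w)=e^w,\qquad e^w+e^{w+z},\qquad e^w+(q^d+q^{-d})e^{w+z}+e^{w+2z}.$$
The next lemma is the usual mutation rule \cite{Wo,FG2}, in a form that keeps track of domains.

\begin{Lem}\label{mutation}
Consider finite sums
$$P=\sum_{\kappa(w)\ge0}c_wS(w)+\sum_{\kappa(w)<0}c_we^w,\qquad
P'=\sum_{\kappa(w)\ge0}c_we^w+\sum_{\kappa(w)<0}c_wS(w),$$
in which $|\kappa(w)|\in\{0,1,2\}$ and $d|\kappa(w)|\hbar<\pi$. Then $\Phi=\vp_{b\sqrt d}(-z)$ satisfies $\Phi P\Phi\inv=P'$ as closed operators.
\end{Lem}
\begin{proof}
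Write $\vp=\vp_{b\sqrt d}$ and $\kappa=\kappa(w)$, and let $f\in\cD$. For real $s$,
$$e^{isw}\Phi^{\pm1}f=\vp(-z+s\kappa d\hbar)^{\pm1}e^{isw}f .$$
The right side extends holomorphically to a neighbourhood of $|\Im s|\le1$, because $\vp^{\pm1}$ grows at most exponentially and $\cosh(Mz)e^{isw}f$ is entire in $s$ for every $M$. Hence $\Phi^{\pm1}f$ lies in the domain of $e^w$, and
$$e^w\Phi^{\pm1}f=\vp(-z-i\kappa d\hbar)^{\pm1}e^wf .$$
The same holds with $S(w)$ in place of $e^w$, since $\kappa(z)=0$. By \eqref{feq} we have on $\cD$
$$S(w)=\frac{\vp(-z-i\kappa d\hbar)}{\vp(-z)}\,e^w\quad(\kappa\ge0),\qquad
S(w)=\frac{\vp(-z)}{\vp(-z-i\kappa d\hbar)}\,e^w\quad(\kappa<0).$$
Term by term, these formulas give $P'\Phi f=\Phi Pf$ and $P\Phi\inv f=\Phi\inv P'f$. Taking closures gives both inclusions.
\end{proof}

\subsection{The quantum plane}

After the rescaling of \cite[Section 5.2]{Ip}, the generators act on $\cH=L^2(\R)$ by $X=e^{\hbar D}$ and $Y=e^u$. The rescaled kernel of the intertwiner, without its delta function, is
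\begin{equation}\label{kb}
k_b(\lambda,t_1,t_2)=b\,\frac{G_b(ib\lambda-ibt_1)G_b(-ib\lambda-ibt_2)}{G_b(-ibt)}\,e^{\pi ib^2\lambda(\lambda-2t_1)},\qquad t=t_1+t_2 .
\end{equation}
The following factorization is implicit in the proof of \cite[Theorem 5.1]{Ip}.

\begin{Prop}\label{plane}
Let $T=D_1+D_2$, and define the admissible family
\begin{equation}\label{Ub}
U_b=\frac{\vp_b(\mu+\hbar D_v)}{\vp_b(\mu)}\;L\;e^{\frac{i\hbar}2(T^2-D_1^2)} .
\end{equation}
For $f\in\cW$ and real $\lambda,t$ with $t\ne0$,
$$\widehat{U_bf}(\lambda,t)=\int_\cC k_b(\lambda,t-t_2,t_2)\hat f(t-t_2,t_2)\,dt_2,$$
where $\cC$ follows $\R$, passing above $-\lambda$ and below $t-\lambda$. If $\hbar<\pi$, then $U_b$ conjugates $\Delta X$ and $\Delta Y$ to $1\ox X$ and $1\ox Y$ as closed operators.
\end{Prop}
\begin{proof}
With $t_1=t-t_2$, formula \eqref{Ub} reads
$$\widehat{U_bf}(\lambda,t)=\frac1{2\pi}\int_\R\frac{\vp_b(\mu+\hbar t)}{\vp_b(\mu)}\int_\R e^{i(\lambda+t_2)\mu}e^{\pi ib^2(t^2-t_1^2)}\hat f(t_1,t_2)\,dt_2\,d\mu .$$
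The inner integral has Gaussian decay in $\mu$, locally uniformly in complex $t$. So the expression is analytic for $|\Im t|<\pi/\hbar$. For $\Im t>0$, move $t_2$ to a line with $0<\Im t_2<\Im t$, interchange the integrals, and apply \eqref{tau} with $k=\lambda+t_2$. This produces $k_b$, and continuation to real $t$ produces $\cC$.

The two factors on the right of \eqref{Ub} send $\Delta X=e^{\hbar T}$ to $e^{\hbar D_v}$, which commutes with the remaining factor. They send $\Delta Y=e^{u_1+\hbar D_2}+e^{u_2}$ to $e^v+e^{v+z}$, where $z=-\mu-\hbar D_v$. Since $\omega(v,z)=1$, Lemma \ref{mutation} shows that $\vp_b(-z)$ conjugates this to $e^v$, which commutes with $\vp_b(\mu)$.
\end{proof}

\subsection{Higher rank}

From now on we assume $d_\a\hbar<\pi$ for all $\a$ whenever $b$ is real. This holds in every type if $b^2<1/6$.

The algebra $U_q(\mathfrak b)$ has generators $E_\a,K_\a^{\pm1}$. The $K_\a$ commute, $K_\a E_\beta=q^{(\a,\beta)}E_\beta K_\a$, and the $E_\a$ satisfy the quantum Serre relations. The coproduct is $\Delta K_\a=K_\a\ox K_\a$, $\Delta E_\a=E_\a\ox K_\a+1\ox E_\a$. Let $\cH_\beta=L^2(\R)$ be the representation with $E_\beta=e^u$, $E_\a=0$ for $\a\ne\beta$, and $K_\a=e^{\hbar(\a,\beta)D/2}$. On $\cH_\ba=\cH_{\a_1}\ox\cdots\ox\cH_{\a_n}$ we get
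\begin{equation}\label{feigin}
K_\a=e^{\hbar h_\a},\qquad E_\a=\sum_{k:\,\a_k=\a}x_k,\qquad x_k=\exp\Big(u_k+\frac\hbar2\sum_{l>k}(\a_k,\a_l)D_l\Big).
\end{equation}
This is Feigin's homomorphism \cite{Be}. Up to conventions, $\cH_\ba$ is the representation used in \cite{DJM}.

\begin{Lem}\label{W}
If $\a$ occurs in $\ba$, there is an admissible family $W_b$ with $W_bE_\a W_b\inv=e^v$, where $v$ is one of the coordinates. In particular $E_\a$ is self-adjoint.
\end{Lem}
\begin{proof}
Let $F=\frac12\sum(\a,\a_l)D_kD_l$, summed over $k<l$ with $\a_k=\a\ne\a_l$. Conjugation by $e^{i\hbar F}$ removes from $E_\a$ every $D_l$ with $\a_l\ne\a$. What remains is the iterated coproduct of $Y$, with parameter $b\sqrt{d_\a}$, in the variables belonging to $\a$. Merge these variables from left to right using $U_{b\sqrt{d_\a}}$.
\end{proof}

Let $\ba'$, of length $n'$, be obtained from $\ba$ by moves, and put $\cM=L^2(\R^{n-n'})$. An \emph{intertwiner} is a unitary operator $\cH_\ba\to\cM\ox\cH_{\ba'}$ which conjugates the self-adjoint operators $E_\a,K_\a$ to $1\ox E_\a,1\ox K_\a$. Objects on the target will carry a prime.

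\begin{Prop}\label{exist}
There is an admissible family of intertwiners $U_b:\cH_\ba\to\cM\ox\cH_{\ba'}$.
\end{Prop}

The proof uses the sequences of $1$, $3$ and $10$ mutations that Fock and Goncharov \cite{FG1} attach to braid moves. For their quantum versions see \cite{Ip3}, and for an operator treatment in the classical types see \cite{DJM}. We give the computation because we need admissibility, and also type $G_2$.

\begin{proof}
It suffices to treat one move. The operators below act on the variables of the moved subword, and each of their quantum dilogarithms commutes with the $K_\gamma$ of that subword. Thus the monomials $x_k$ outside the subword have $\kappa=0$ in every use of Lemma \ref{mutation}, and those inside only acquire a commuting factor. So we may assume that the subword is all of $\ba$.

For a contraction we take $U_{b\sqrt{d_\a}}$ from Proposition \ref{plane}. For a braid move of length $2$ we exchange the variables. In the remaining cases, after rescaling $b$ and possibly reversing the move, we have
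$$\ba=(\a,\beta,\a,\dots),\qquad d_\a=1,\qquad d_\beta=p=-(\a,\beta),$$
where $p=1,2,3$ and the length is $m=3,4,6$ respectively.

Let $\e_1,\dots,\e_m$ be the standard basis of $\Z^m$, and give $\e_k$ the weight $\a_k$. Define a skew form $\Omega$ and, for $a\in\Z^m$, linear forms $a^\pm$ by
$$\Omega(\e_k,\e_l)=\tfrac12(\a_k,\a_l)\quad(k<l),\qquad a^\pm=a\cdot u\pm\tfrac\hbar2\,\Omega(a,D).$$
Then $\omega(a^+,c^+)=\Omega(a,c)$ and $\omega(a^+,c^-)=0$. The operator
$$J_\ba=\exp\Big(\frac{i\hbar}4\sum_{k<l}(\a_k,\a_l)D_kD_l\Big)$$
conjugates $x_k$ to $e^{\e_k^+}$. For $z\in\Z^m$ of weight zero, the operator
$$M_z=\vp_{b\sqrt d}(-z^+)\big/\vp_{b\sqrt d}(-z^-)$$
is of type (iii) and commutes with all $K_\gamma$. It acts on polynomials in the $e^{a^+}$ by Lemma \ref{mutation}, with $\kappa(a)=\Omega(a,z)/d$.

The vectors $f_k=\e_{k+2}-\e_k$ have weight zero. We abbreviate $\sum c_kf_k$ by the string $c_1c_2\ldots$. For $c=\sum c_kf_k$ we have
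$$\Omega(\e_1,c)=c_1,\qquad\Omega(\e_2,c)=p(c_2-c_1),\qquad\Omega(f_k,f_{k+1})=-p,$$
and for $p=3$ also $\Omega(f_1,f_3)=1$, $\Omega(f_2,f_4)=3$, $\Omega(f_1,f_4)=0$.

The table records the successive conjugates of $E_\a$ and $E_\beta$ by the operators $M_z$. An entry $c$ stands for $e^{(\e_1+c)^+}$ in the column $E_\a$, and for $e^{(\e_2+c)^+}$ in the column $E_\beta$. Starred entries have coefficient $q+q\inv$, and all others have coefficient $1$. The third column lists $\kappa(\e_1),\kappa(\e_2);\kappa(f_1),\kappa(f_2),\dots$.

{\footnotesize
$$\begin{array}{c|c|l|l|l}
z&d&\kappa&E_\a&E_\beta\\ \hline
p=1&&&0,1&0\\
1&1&1,-1;\,0&0&0,1\\ \hline
p=2&&&0,10&0,01\\
01&2&0,1;\,-1,0&0,10,11&0\\
11&1&1,0;\,-2,2&0,10,21&0\\
21&2&1,-1;\,-1,2&0,10&0,21\\ \hline
p=3&&&0,1000,1010&0,0100,0101\\
0001&3&0,0;\,0,1,-1,0&0,1000,1010,1011&0,0100\\
0100&3&0,1;\,-1,0,1,-1&0,1000,1100,1010,1011,1111&0\\
0011&1&0,0;\,1,0,-3,3&0,1000,1100,1010,1021^*,1032&0\\
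0032&3&0,0;\,1,-1,-2,3&0,1000,1100,1010,1021^*,1042&0\\
1100&1&1,0;\,-3,3,2,-3&0,1000,2100^*,3200,1010,1021^*,2121^*,1042&0\\
0021&1&0,0;\,2,-3,-3,6&0,1000,2100^*,3200,1010,1031&0\\
0031&3&0,0;\,1,-2,-1,3&0,1000,2100^*,3200,1010,3231&0\\
3231&3&1,-1;\,-1,1,0,1&0,1000,2100^*,3200,1010&0,3231\\
1100^\dagger&1&1,0;\,-3,3,2,-3&0,1000,1100,1010&0,3231\\
0100^\dagger&3&0,1;\,-1,0,1,-1&0,1000,1010&0,0100,3231
\end{array}$$}

Each row follows from the preceding one by Lemma \ref{mutation}. In the two rows marked $\dagger$ we conjugate by $M_z\inv$, so the lemma is read upwards. In all cases $d|\kappa|\le p$, so its hypothesis holds.

Let $z_*=1,\,21,\,3231$ for $p=1,2,3$, and put $\e_0=\e_2+z_*$. The last row of each block says that $E_\a$ and $E_\beta$ have become the sums of the $e^{\e_k^+}$, $0\le k\le m-1$, over odd and even $k$ respectively. The coefficient of $\e_m$ in $\e_0$ is $1$, so $\Lambda:\e_k\mapsto\e_{k-1}$ is unimodular. The row of $z_*$ gives $\Omega(\e_k,z_*)=p,-p,0,\dots,0$ for $k=1,\dots,m-1$. Hence $\Omega(\e_0,\e_k)=\frac12(\beta,\a_k)$ for these $k$. Thus $\Lambda$ carries the skew form and the weights of $\ba'=(\beta,\a,\dots)$ to those of $\ba$.

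The change of variables $u'=\Lambda^Tu$ therefore sends $\e_{k-1}^+$ to the form $\e_k^+$ of $\ba'$, and $K_\gamma$ to $K_\gamma'$. Composing with $J_{\ba'}\inv$ completes the intertwiner.
\end{proof}

\section{Classical Limit of $q$-Intertwiners}\label{sec:limit}

\subsection{Strong convergence}

\begin{Lem}\label{upper}
For every admissible family $A_b$ there is a volume preserving diffeomorphism $\Psi$ of $\R^n$ such that, with $A_0f=f\circ\Psi\inv$,
$$\|A_b-A_0\|_{(s)}\le Cb^{\min(s,2)}\qquad(s\ge0,\ 0<b\le1).$$
In particular $A_b\to A_0$ strongly.
\end{Lem}
\begin{proof}
First let $s=2$. We claim that each factor satisfies the estimate, with a limit that is bounded on $H^2$. This is clear for types (i) and (ii). By Lemma \ref{conv}, a factor of type (iii) equals
$$\exp\Big(\frac id\int_{c'\cdot D}^{c\cdot D}\ell_{b\sqrt d}(a\cdot u+\hbar\tau)\,d\tau\Big).$$
Since $|\ell'|\le1$, its phase differs from $d\inv\ell(a\cdot u)(c-c')\cdot D$ by at most $C\hbar(1+(c\cdot D)^2+(c'\cdot D)^2)$. The joint spectral theorem gives the estimate, with limit
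$$f\longmapsto f\big(u-d\inv\ell(a\cdot u)(c-c')\big).$$
This shear preserves volume and has bounded first and second derivatives, so it is bounded on $H^2$. For a product we use
$$A^1_b\cdots A^r_b-A^1_0\cdots A^r_0=\sum_jA^1_b\cdots A^{j-1}_b\,(A^j_b-A^j_0)\,A^{j+1}_0\cdots A^r_0 .$$
This proves the case $s=2$, and hence $s\ge2$. For $s<2$, split $f$ at the frequency $|D|=b\inv$. Use the case $s=2$ for the lower part, and $\|A_b-A_0\|\le2$ for the upper part.
\end{proof}

The operators $E_\a$ commute in the limit. Nevertheless every limit of intertwiners respects the group law of $N$.

\begin{Prop}\label{rigid}
Suppose that intertwiners $V_b:\cH_\ba\to\cM\ox\cH_{\ba'}$ converge strongly to $V_0$ along a sequence $b\to0$. Then, for every polynomial function $\psi$ on $N$ and every $f\in\cW$,
$$V_0\big((\psi\circ g_\ba)f\big)=(\psi\circ g_{\ba'})\,V_0f .$$
\end{Prop}
\begin{proof}
We first recall Berenstein's observation \cite{Be} that \eqref{feigin} deforms the pull-back by $g_\ba$. The free algebra on the $E_\a$ over $\mathbb Q(q)$ has a twisted coproduct $\mathbf r$ with primitive generators. It also has a symmetric bilinear form, with $(E_\a,E_\beta)=\delta_{\a\beta}$, for which $\mathbf r$ is adjoint to the product. The quotient by the radical is $U_q(\mathfrak n)$. See \cite[Sections 1.2, 1.4 and Theorem 33.1.3]{Lu1}, with $v=q\inv$ and the form rescaled on each weight space.

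The map \eqref{feigin} is the iterate of $\mathbf r$, followed in the $k$-th factor by setting all generators other than $E_{\a_k}$ to zero. For the divided powers, $(E_\a^j,E_\a^{(j)})$ is a power of $q$. So the coefficient of $x_1^{j_1}\cdots x_n^{j_n}$ in the image of an element $A$ is a power of $q$ times
$$\big(A,\,E_{\a_1}^{(j_1)}\cdots E_{\a_n}^{(j_n)}\big).$$

By linearity we may assume that $\psi$ is the specialization at $q=1$ of a matrix coefficient of a finite dimensional $U_q(\g)$-module, taken in an integral weight basis. That matrix coefficient equals $(A,\cdot)$ for some $A$. For every word $\ba$, the image of $A$ then has coefficients regular at $q=1$, and it specializes to $\psi\circ g_\ba$.

For small $b$ the coefficients of $A$ are finite, and $\langle V_bAf,g\rangle=\langle V_bf,A'^*g\rangle$ for $f,g\in\cW$. As $b\to0$ we have $Af\to(\psi\circ g_\ba)f$ and $A'^*g\to(\psi\circ g_{\ba'})g$ in $L^2$. Now apply Lemma \ref{weak}.
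\end{proof}

\begin{Thm}\label{main}
Let $\g$ be simple, let $\ba'$ be obtained from $\ba$ by moves, and let $U_b$ be the intertwiners of Proposition \ref{exist}. There is a diffeomorphism
$$\Psi=(\Psi_1,\Psi_2):\R_{>0}^n\to\R_{>0}^{n-n'}\times\R_{>0}^{n'},\qquad g_{\ba'}(\Psi_2(y))=g_\ba(y),$$
preserving $\prod dy_k/y_k$, such that $U_0f=f\circ\Psi\inv$ intertwines $R_\ba$ with $1\ox R_{\ba'}$. As $b\to0^+$ we have $U_b^{\pm1}\to U_0^{\pm1}$ strongly, and
$$\|U_b^{\pm1}-U_0^{\pm1}\|_{(s)}\le Cb^{\min(s,2)}\qquad(s\ge0).$$
For the quantum plane, $U_b$ and $U_0$ are the operators with kernels $k_b$ and $k_0$.
\end{Thm}
\begin{proof}
Apply Lemma \ref{upper} to $U_b$ and $U_b\inv$. Proposition \ref{rigid}, with $f$ a Gaussian, gives $\psi\circ g_\ba=\psi\circ g_{\ba'}\circ\Psi_2$ for all $\psi$, hence the formula for $\Psi_2$. Since $\chi_\a$ is an additive character of $N$ evaluated at $g_\ba(y)$, the operator $U_0$ intertwines the $\chi_\a$. It also intertwines the operators $e^{i\tau h_\a}=K_\a^{i\tau/\hbar}$, which do not depend on $b$. Finally, the limit of \eqref{Ub} is \eqref{U0}.
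\end{proof}

\begin{Rem}
If $\ba'$ is a reduced word of the longest element and $\ba=\ba'\ba'$, then $U_b$ decomposes the tensor square of $\cH_{\ba'}$, and $\Psi_2$ is the multiplication of $N_{>0}$ in Lusztig's coordinates.
\end{Rem}

\subsection{Optimality of the rate}

We first look more closely at the quantum plane. Put $\sigma=1+\ell'$, so that $\sigma(u_1-u_2)=y_1/(y_1+y_2)$. By \eqref{U0}, \eqref{Ub} and Lemma \ref{conv},
\begin{equation}\label{exact}
U_0\inv U_b=e^{i\theta_b(u_1-u_2,\,T)}\,e^{-\frac{i\hbar}2D_1^2},
\end{equation}
where
$$\theta_b(\mu,t)=\int_0^t\!\!\int_0^{\hbar\tau}\sigma(\mu+x)\,dx\,d\tau+\int_0^t(\ell_b-\ell)(\mu+\hbar\tau)\,d\tau .$$
Since $0<\sigma<1$ and $0<\sigma'\le\frac14$,
\begin{equation}\label{theta}
|\theta_b|\le\frac{\hbar t^2}2+\frac{\hbar^2|t|}{96},\qquad
\Big|\theta_b-\frac{\hbar t^2}2\sigma(\mu)\Big|\le\frac{\hbar^2|t|^3}{24}+\frac{\hbar^2|t|}{96}.
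\end{equation}

Now fix a root $\a$ occurring in $\ba$. Write $d=d_\a$, $\chi=\chi_\a$ and
$$\nu=\sum_{k<l,\ \a_k=\a_l=\a}y_ky_l .$$
The next lemma shows that $\nu$ becomes visible at frequencies of order $b\inv$.

\begin{Lem}\label{packet}
Fix $\rho>0$ and define $R>0$ by $d\hbar R^2=2\rho$. For the family constructed in Lemma \ref{W},
$$e^{-iRv}\,W_b\,\chi^{iR}\longrightarrow W_0\,e^{i\rho\nu/\chi^2}\qquad\text{strongly as }b\to0 .$$
\end{Lem}
\begin{proof}
For a smooth real function $\phi$ and $c\in\R^n$,
$$e^{-iR\phi}e^{ic\cdot D/R}e^{iR\phi}f(u)=e^{iR(\phi(u-c/R)-\phi(u))}f(u-c/R)\longrightarrow e^{-ic\cdot\nabla\phi}f$$
in $L^2$. Take any commuting family of operators of the forms $a\cdot u$ and $c\cdot D/R$, and conjugate it by $e^{-iR\phi}$. By L\'evy's continuity theorem, its joint spectral measures converge weakly to those of the family $a\cdot u$, $-c\cdot\nabla\phi$. Consequently, if continuous unimodular functions converge locally uniformly, their values on this family converge weakly. They then converge strongly, because the limit is unitary.

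Apply this to each factor of $W_b$, with $\phi=\log\chi$ written in the current coordinates. The factor $e^{i\hbar F}$ contributes $1$, since each term of $F$ contains a derivative that annihilates $\chi$. Consider a step which merges two current variables $\eta_1,\eta_2$ into $\eta_1+\eta_2$. The corresponding derivatives of $\phi$ are $\eta_1/\chi$ and $\eta_2/\chi$. By \eqref{exact} and \eqref{theta}, with $d\hbar$ in place of $\hbar$, the step contributes its classical limit times
$$\exp\left(\frac{i\rho}{\chi^2}\Big(\frac{\eta_1}{\eta_1+\eta_2}(\eta_1+\eta_2)^2-\eta_1^2\Big)\right)=e^{i\rho\,\eta_1\eta_2/\chi^2}.$$
The sum of $\eta_1\eta_2$ over all the steps is $\nu$.
\end{proof}

\begin{Thm}\label{optimal}
Suppose that $n>n'$. For every family of intertwiners $V_b:\cH_\ba\to\cM\ox\cH_{\ba'}$, every bounded operator $V_0$ and every $s\ge0$,
$$\liminf_{b\to0^+}\ b^{-\min(s,2)}\|V_b-V_0\|_{(s)}>0 .$$
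In particular the rate in Theorem \ref{main} is exact, and no family of intertwiners converges in operator norm.
\end{Thm}
\begin{proof}
Suppose that the quantity tends to $0$ along a sequence. Then $V_b\to V_0$ strongly along it, so $V_0$ is an isometry. Choose a root $\a$ which occurs $r$ times in $\ba$ and $r'<r$ times in $\ba'$. Moves preserve the set of letters, so $r'\ge1$.

\emph{The case $s\le2$.} Let $W_b,W_b'$ be given by Lemma \ref{W} on the source and on the target, with the same name $v$ for the distinguished coordinates. Then $Z_b=W_b'V_bW_b\inv$ commutes with $e^{i\tau v}$ for all real $\tau$. So does its strong limit $W_0'V_0W_0\inv$, which means that $V_0\chi^{i\tau}=\chi'^{\,i\tau}V_0$.

Let $R$ be as in Lemma \ref{packet}. The limit in that lemma is unitary, so the inverses also converge strongly. Hence
$$\chi'^{\,-iR}V_b\chi^{iR}=\big(e^{-iRv}W_b'\chi'^{\,iR}\big)\inv Z_b\big(e^{-iRv}W_b\chi^{iR}\big)\longrightarrow e^{-i\rho\nu'/\chi'^2}\,V_0\,e^{i\rho\nu/\chi^2}$$
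strongly. On the other hand, for $f\in C_c^\infty$ we have $\|\chi^{iR}f\|_{H^s}=O(R^s)=O(b^{-s})$. Therefore
$$\|\chi'^{\,-iR}V_b\chi^{iR}f-V_0f\|=\|(V_b-V_0)\chi^{iR}f\|\longrightarrow0 .$$
It follows that $V_0e^{i\rho\nu/\chi^2}=e^{i\rho\nu'/\chi'^2}V_0$ for all $\rho>0$. Differentiating at $\rho=0$ gives $\nu/\chi^2=V_0^*(\nu'/\chi'^2)V_0$. This is impossible, since by the Cauchy--Schwarz inequality
$$\sup\frac{\nu}{\chi^2}=\frac12\Big(1-\frac1r\Big)>\frac12\Big(1-\frac1{r'}\Big)=\sup\frac{\nu'}{\chi'^2}.$$

\emph{The case $s>2$.} For $f\in\cW$ we have, in every Sobolev norm,
$$E_\a f=\chi f+\hbar\,\xi f+O(\hbar^2),\qquad \xi=\frac12\sum_{k:\,\a_k=\a}\ \sum_{l>k}(\a,\a_l)\,y_kD_l .$$
Insert this in $\langle V_bE_\a f,g\rangle=\langle V_bf,E_\a'g\rangle$, and use $\|V_b-V_0\|_{(s)}=o(\hbar)$. The terms of orders $1$ and $\hbar$ give
$$\langle V_0Af,g\rangle=\langle V_0f,A'g\rangle\qquad(f,g\in\cW)$$
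for $A=\chi$ and $A=\xi$. Both operators preserve $\cW$, and $[\xi,\chi]=id\,\nu$. So the same identity holds for $\chi^2$, for $\nu$, and for
$$\psi=(r'-1)\chi^2-2r'\nu=r'\sum_{k:\,\a_k=\a}y_k^2-\chi^2 .$$
On the target, $\psi'=(r'-1)\chi'^2-2r'\nu'\ge0$ by the Cauchy--Schwarz inequality. Lemma \ref{weak} now gives $\langle\psi f,f\rangle=\int\psi'|V_0f|^2\ge0$ for all $f\in\cW$. But $\psi=r(r'-r)<0$ at $u=0$, so a narrow Gaussian gives a contradiction.
\end{proof}

For the quantum plane, the rate $b^2$ cannot be beaten even on a single vector.

\begin{Thm}\label{saturation}
Let $U_b$ be given by \eqref{Ub}, and put $\mathsf H=\frac{y_1}{y_1+y_2}T^2-D_1^2$. For $f\in H^2$,
$$\|U_bf-U_0f\|\le\frac\hbar2\big(\|D_1^2f\|+\|T^2f\|\big)+\frac{\hbar^2}{96}\|Tf\|,\qquad
\lim_{b\to0}\frac{U_bf-U_0f}{b^2}=\pi i\,U_0\mathsf Hf .$$
For every nonzero $f\in L^2(\R^2)$ we have $\liminf_{b\to0}b^{-2}\|U_bf-U_0f\|>0$.
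\end{Thm}
\begin{proof}
The first two claims follow from \eqref{exact}, \eqref{theta} and dominated convergence in the spectral theorem. In the same way $b^{-2}(U_b\inv U_0-1)g\to-\pi i\mathsf Hg$ for $g\in H^2$.

Suppose that the lower limit vanishes for some $f$. Then $\langle f,\mathsf Hg\rangle=0$ for all $g\in H^2$. Use the coordinates $(\mu,u_2)$ and take the Fourier transform in $u_2$. For almost every $t\ne0$ we obtain a function $F\in L^2(\R)$ with
$$F''+t^2\sigma(\mu)F=0 .$$
Then $F''$, and hence $F'$, lies in $L^2$. So $|F'|^2+t^2\sigma|F|^2$ is nonnegative and integrable. It is also nondecreasing, since its derivative is $t^2\sigma'|F|^2$. It therefore vanishes, and $f=0$.
\end{proof}

\subsection{Complex values of $b$}

\begin{Thm}\label{complex}
Let $b\to0$ along a sequence with $\Re b>0$. Then $k_b\to k_0$ locally uniformly on the subset of $\C^3$ where $k_0$ is holomorphic if and only if $\delta(b^{-2})\to\infty$. In that case, locally uniformly,
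$$k_b=k_0\,e^{\pi ib^2(t_1t_2-\lambda t)}\Big(1+O\big(\delta(b^{-2})^{-2}\big)\Big).$$
\end{Thm}
\begin{proof}
Put $x=i(\lambda-t_1)$ and $x'=-i(\lambda+t_2)$, so that $x+x'=-it$. Collecting the Gaussian factors in \eqref{kb} gives
$$k_b=b\,e^{\pi ib^2(t_1t_2-\lambda t)}\frac{S_b(bx)S_b(bx')}{S_b(bx+bx')}.$$
If $\delta(b^{-2})\to\infty$, the claim follows from Lemma \ref{product}.

Otherwise pass to a subsequence on which $\delta(b^{-2})$ is bounded. Then $\Re b^{-2}\to-\infty$ and $\Im b^{-2}$ is bounded. Choose integers $n_b\ge0$ such that $x_b=-n_b-b^{-2}$ has real part in $[1,2]$. We may assume that $x_b\to x_*$. The function $S_b(bx)$ has a pole at $x_b$, so $k_b$ has a pole along the hyperplane $x=x_b$. But $k_0$ is holomorphic near the points with $(x,x')=(x_*,1)$. Hence the convergence is not locally uniform there.
\end{proof}

\begin{Rem}
Take $b^{-2}=-n-i$ with integers $n\to\infty$. Then $|q|<1$ and $q\to1$, but every $k_b$ has a pole along $\lambda-t_1=1$, where $k_0$ is generically regular. So the extension of \cite[Theorem 5.2]{Ip} to arbitrary approaches inside the unit disk needs a restriction, even for real arguments. Non-tangential approaches, with $b^2\to0$, always satisfy the condition of Theorem \ref{complex}.
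\end{Rem}

\end{document}
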